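# UNIVERSAL OPTIMALITY OF COVARIANCE THRESHOLDING AMONG LOCAL ESTIMATORS

Claude

*Autonomous unpublished manuscript*

This paper asks whether thresholding can be improved when a $p\times p$ covariance matrix is sparse in some way that does not refer to the labels of the variables. We call an estimator $D$-local if its entries are sums of arbitrary functions of at most $D$ variables. This covers all thresholding rules and all polynomials of degree $D$ in the data. We consider every class of matrices that is closed under permutations and under shrinking of entries. If the rows have at most $p^{1/2-\delta}$ nonzero entries, or if $p\ge n^{2+\delta}$, we show that no $D$-local estimator improves on the convergence rate of hard thresholding by more than a factor of order $\sqrt D$. The result holds in the operator and Frobenius norms, for $D$ up to a power of $p$, with no logarithmic loss. In particular, it does not help to know the graph of nonzero entries up to isomorphism, or to know that the matrix is bandable in some order. Once rows have more than $\sqrt p$ entries, we show that a polynomial-time method can do better.

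**1. Introduction.** A covariance matrix of $p$ variables cannot be estimated in the operator norm from $n\ll p$ observations unless it has some structure. When the variables are ordered and correlations decay along the ordering, banding and tapering apply [3, 8]. Many data sets come with no ordering, and then neither the method nor the assumptions should depend on the labels. For this situation Bickel and Levina [4] and El Karoui [15] proposed hard thresholding of the sample covariance matrix, and generalized and adaptive versions followed [7, 25]. Cai and Zhou [9] proved that thresholding attains the minimax rate when each row lies in an $\ell_q$ ball.

A bound on each row is only one permutation-invariant notion of sparsity, and often much more is known. The matrix may be banded in an unknown order [10, 28]. Its nonzero entries may form a lattice, a union of blocks, or a network of known shape. Thresholding ignores this information and can be far from minimax. If all correlations lie in one $k\times k$ block, its error is of order $k\sqrt{(\log p)/n}$, while $\sqrt{k(\log p)/n}$ is attainable [11]. The better estimator searches over exponentially many subsets, and work on sparse principal components suggests that such a search is unavoidable [2, 5, 12]. Similar evidence exists for a few other models with hidden labels, each with its own argument. This leaves open the general question: is there any permutation-invariant notion of sparsity that a feasible method can exploit better than thresholding does?

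In this paper we show that the answer is no, for a large family of estimators and throughout the sparse regime. The family consists of the $D$-local estimators. It contains thresholding, and it contains the low-degree polynomials that are the standard model of efficient computation in high-dimensional statistics [20, 26]. For every class of matrices, the best rate for fixed $D$ is given by one deterministic quantity: the largest norm of a matrix in the class whose entries all lie below $\sqrt{(\log p)/n}$. Hard thresholding attains this rate without knowing the class. The theorem rests on no conjecture. It is a statement about local estimators, and we do not claim it for every polynomial-time algorithm.

The lower bound comes from a result about a single, arbitrary matrix. If none of its small submatrices, rows or eigenvalues stands out of the noise, then after a random relabeling and change of signs no local estimator can find it, even one designed for that matrix. The proof uses a cluster expansion over sets of variables.

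The paper proceeds as follows. In Section 2 we define the classes and the estimators, state the results, and compare them with earlier work (Sections 2.4 and 2.6). Section 3 proves the result for a single matrix. Section 4 gives a brief discussion, and the Appendix contains one remaining proof.

**2. Optimality results for thresholding.** We first fix notation. We write $\|M\|_r$ for the Schatten norm, the $\ell_r$ norm of the singular values. Thus $\|M\|=\|M\|_\infty$ is the operator norm, $\|M\|_F=\|M\|_2$ is the Frobenius norm and $\|M\|_1$ is the nuclear norm. The largest absolute entry is $\|M\|_{\max}$, and the largest Euclidean norm of a row is $\|M\|_{\rm row}$. We write $|M|$ for the matrix of absolute values, so that $\|M\|\le\||M|\|$, and $M_{SS}$ for a principal submatrix. Finally, $[p]=\{1,\dots,p\}$ and $(x)_u=x(x-1)\cdots(x-u+1)$.

We observe $n$ i.i.d. $\mathcal N_p(0,\Sigma)$ vectors. Let $\mathbf x_i\in\mathbb R^n$ hold the $n$ values of variable $i$, and put
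$$\hat\sigma_{ij}=\frac{\langle \mathbf x_i,\mathbf x_j\rangle}{n},\qquad t_n=\sqrt{\frac{\log p}{n}} .$$
We take the variances to be known and equal to 1, which only strengthens the lower bounds. The thresholded estimator $\hat\Sigma_t$ has unit diagonal and off-diagonal entries $\hat\sigma_{ij}1(|\hat\sigma_{ij}|\ge t)$.

2.1. *Sparsity classes and their modulus.* A *sparsity class* is any nonempty set $\mathcal F$ of symmetric $p\times p$ matrices with zero diagonal such that:

(i) $\mathcal F$ is closed under simultaneous permutations of rows and columns;

(ii) if $A\in\mathcal F$, $A'$ is symmetric and $|a'_{ij}|\le|a_{ij}|$ for all $i,j$, then $A'\in\mathcal F$.

The class may depend on $n$ and $p$ in any way. The risk of an estimator $\tilde\Sigma$ is
$$R_r(\tilde\Sigma)=\sup\big\{(E\|\tilde\Sigma-\Sigma\|_r^2)^{1/2}:\ \Sigma=I+A\succeq0,\ A\in\mathcal F\big\}.$$
Let $\mathcal F(t)=\{A\in\mathcal F:\|A\|_{\max}\le t\}$, and define
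$$\omega_r(t)=\sup_{A\in\mathcal F(t)}\|A\|_r,\qquad \omega(t)=\omega_\infty(t),\qquad \gamma(t)=\sup_{A\in\mathcal F(t)}\|A\|_{\rm row}.\tag{1}$$
These are moduli of continuity of the kind used in optimal recovery [14]. By (ii), $\omega_r(st)\le s\,\omega_r(t)$ for $s\ge1$.

Our only further assumption is that, for some $\varepsilon\in(0,1/2)$,
$$\omega(t_n)\le\min\Big\{1,\frac{p^{1/2-\varepsilon}}{\sqrt n}\Big\},\qquad \gamma(t_n)^2\le\frac{p^{1/2-\varepsilon}}{n}.\tag{2}$$
To interpret it, let
$$k_n=t_n^{-1}\sup_{A\in\mathcal F(t_n)}\max_i\sum_j|a_{ij}|$$
be the effective number of entries per row. It is at most the largest number of nonzero entries in a row. We have $\omega(t_n)\le k_nt_n$, $\gamma(t_n)^2\le k_nt_n^2$ and $\gamma\le\omega$. Hence, for large $p$, (2) holds whenever
$$\omega(t_n)\le1\quad\text{and either}\quad k_n\le p^{1/2-2\varepsilon}\quad\text{or}\quad n\le p^{1/2-\varepsilon}.\tag{3}$$

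2.2. *Local estimators.* Let $P_0$ be the law of the data when $\Sigma=I$. A statistic $f$ is *$D$-local* if
$$f=\sum_{T\subseteq[p],\ |T|\le D}f_T\big((\mathbf x_k)_{k\in T}\big)\tag{4}$$
for some functions $f_T\in L^2(P_0)$. An estimator is $D$-local if each of its entries is. The $f_T$ are otherwise arbitrary. They may use all $n$ observations and may be tailored to $\mathcal F$.

Hard, soft and adaptive thresholding with fixed tuning constants are 2-local, as are banding and tapering. Every polynomial of degree $D$ in the data is $D$-local. A matrix polynomial of degree $l$ in a thresholded matrix is $2l$-local, which covers polynomial approximations to its inverse and its spectral projections. Sums of arbitrary test statistics over all $D$-subsets are also included, and evaluating these takes time of order $p^D$. This is the notion of coordinate degree [20, 22], with whole variables as the coordinates.

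2.3. *Main result.*

THEOREM 1. *Let $0<\varepsilon<1/2$, $p\ge p_0(\varepsilon)$ and $\log p\le n$. Let $\mathcal F$ be any sparsity class satisfying* (2). *Then, for all $2\le D\le p^{\varepsilon/20}$ and $2\le r\le\infty$,*
$$\frac1{120}\sqrt{\frac{\varepsilon}{D}}\;\omega_r(t_n)\ \le\ \inf_{\tilde\Sigma\ D\text{-local}}R_r(\tilde\Sigma)\ \le\ R_r(\hat\Sigma_{M't_n})\ \le\ C\Big(\omega_r(t_n)+\frac{t_n}{p}\Big),\tag{5}$$
*where $M'$ and $C$ are absolute constants. The upper bound does not require* (2).

The term $t_n/p$ is negligible except in degenerate cases, since $\omega_r(t_n)\ge t_n$ as soon as $\mathcal F$ allows one entry of size $t_n$. For fixed $D$, therefore, (5) gives the exact rate for every class.

The lower bound follows from a statement about one matrix. Let $m\le p/2$. Let $\pi:[m]\to[p]$ be a uniformly random injection, and let $\xi_1,\dots,\xi_m$ be independent random signs, independent of $\pi$. For an $m\times m$ matrix $B$, let $B^{\pi,\xi}$ be the $p\times p$ matrix with entry $\xi_a\xi_bB_{ab}$ in position $(\pi(a),\pi(b))$ and zeros elsewhere.

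THEOREM 2. *Let $0<\varepsilon<1/2$, $p\ge p_0(\varepsilon)$ and $2\le D\le p^{\varepsilon/20}$. Suppose $B$ is symmetric with zero diagonal, and:*

(B1) $\|B_{SS}\|_F^2\le\dfrac{\varepsilon}{4}\,|S|\,\dfrac{\log p}{n}$ *whenever* $|S|\le D$;

(B2) $\|B\|_{\rm row}^2\le p^{1/2-\varepsilon}/n$;

(B3) $\||B|\|\le\min\{1/4,\ p^{1/2-\varepsilon}/\sqrt n\}$.

*Let $\Sigma=I+B^{\pi,\xi}$. Then, for every $D$-local estimator $\tilde\Sigma$ and $2\le r\le\infty$,*
$$(E\|\tilde\Sigma-\Sigma\|_r^2)^{1/2}\ge\frac{\|B\|_r}{3},\qquad (E\|\tilde\Sigma-\Sigma^{-1}\|_r^2)^{1/2}\ge\frac{\|B\|_r}{13},$$
*where $E$ averages over $(\pi,\xi)$ and the data.*

The identity matrix has error $\|B\|_r$, so no local estimator does appreciably better than ignoring the data. Each condition corresponds to a familiar statistic: (B1) to a scan over small submatrices, (B2) to the row norms, and (B3) to the extreme eigenvalues. Theorem 2 is proved in Section 3.

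PROOF OF THEOREM 1. We begin with the upper bound, which is a standard argument (compare [4, 9]). Let $\Delta=\max_{i\ne j}|\hat\sigma_{ij}-\sigma_{ij}|$ and $t=M't_n$. Since $t_n\le1$, Bernstein's inequality gives $P(\Delta\ge xt_n)\le2p^{2-cx}$ for all $x\ge1$, with $c>0$ absolute. Hence $E\Delta^4\le Ct_n^4$, and $P(\Delta>t/2)\le p^{-8}$ for $M'$ large enough.

Suppose $\Delta\le t/2$. If an entry is kept, then $|\sigma_{ij}|\ge t/2$ and its error is at most $t/2$. If it is set to zero, its error is $|\sigma_{ij}|\le3t/2$. In both cases the error is at most $\frac32\min\{|\sigma_{ij}|,t\}$. By (ii), $\frac23(\hat\Sigma_t-\Sigma)\in\mathcal F(t)$, so
$$\|\hat\Sigma_t-\Sigma\|_r\le\tfrac32\,\omega_r(t)\le\tfrac32M'\omega_r(t_n).$$
In every case $\|\hat\Sigma_t-\Sigma\|_r\le p(\Delta+t)$. By Cauchy–Schwarz, the event $\Delta>t/2$ contributes at most $Ct_n^2/p^2$ to the squared risk. This proves the last inequality in (5). The middle one holds because $\hat\Sigma_t$ is 2-local.

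For the lower bound, choose $A\in\mathcal F(t_n)$ with $\|A\|_r\ge\omega_r(t_n)/2$. Let $J$ be a uniformly random subset of size $m=\lfloor p/2\rfloor$. The matrix $A_{JJ}$, padded with zeros, has mean $\frac{m(m-1)}{p(p-1)}A$, and this factor exceeds $1/5$ for large $p$. Hence $\|A_{JJ}\|_r\ge\|A\|_r/5$ for some $J$. Put
$$B=\tfrac14\sqrt{\varepsilon/D}\;A_{JJ}.$$
For $|S|\le D$ we have $\|B_{SS}\|_F^2\le|S|^2\varepsilon t_n^2/(16D)$, which gives (B1). Since $|A|\in\mathcal F(t_n)$, (B2) and (B3) follow from (2). By (i) and (ii), every $B^{\pi,\xi}$ belongs to $\mathcal F$, and $I+B^{\pi,\xi}$ is positive definite. Theorem 2 now gives $R_r(\tilde\Sigma)\ge\|B\|_r/3\ge\sqrt{\varepsilon/D}\,\omega_r(t_n)/120$. $\square$

COROLLARY 1. *Fix $D\ge2$ and $\delta>0$, and let $p\to\infty$ with $(\log p)/n\to0$. Consider any sequence of sparsity classes such that $p\ge n^{2+\delta}$ or $k_n\le p^{1/2-\delta}$. The following are equivalent:*

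(a) *$R_\infty(\tilde\Sigma)\to0$ for some sequence of $D$-local estimators;*

(b) $R_\infty(\hat\Sigma_{M't_n})\to0$;

(c) $\omega(t_n)\to0$.

PROOF. The upper bound in (5) shows that (c) implies (b), and (b) implies (a). The subclass $\{A\in\mathcal F:\||A|\|\le1\}$ is a sparsity class with modulus $\min\{\omega,1\}$. It satisfies (3) for a small $\varepsilon$ depending on $\delta$. The lower bound in (5), applied to it, shows that (a) implies (c). $\square$

NOTES. 1. All matrices used in the lower bound have eigenvalues in $[3/4,5/4]$, so the usual eigenvalue restrictions may be added to the class.

2. By the second claim of Theorem 2, the lower bound in (5) also holds for estimating $\Sigma^{-1}$, with a smaller constant.

3. The upper bound uses only sub-Gaussian marginals. If the variances are unknown and bounded, one adds the error of the sample variances.

2.4. *Comparison to results for particular classes.* In each example we assume $\omega(t_n)\le1$, and the rates refer to the operator norm and fixed $D$.

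*Rows in an $\ell_q$ ball.* For the class $\max_i\sum_j|a_{ij}|^q\le c_0$ of [4], we have $k_n\le k:=c_0t_n^{-q}$. If $1\le k\le p^{1/2-2\varepsilon}$, a constant block of size $\lfloor k\rfloor+1$ shows that $\omega(t_n)\asymp c_0t_n^{1-q}$. This is the rate of Bickel and Levina. For this class Cai and Zhou [9] proved that no estimator at all does better. Their argument mixes over all possible supports of each row, and it does not apply to the next two examples.

*An unknown ordering.* Let $\mathcal F$ consist of the matrices with $|a_{ij}|\le C_0|i-j|^{-\alpha-1}$ in some ordering of the variables, where $\alpha>0$. Let $p\ge n$ and $t_n\to0$. Summing $\min\{t_n,C_0l^{-\alpha-1}\}$ over $l$ gives $k_n\asymp t_n^{-1/(\alpha+1)}$, and a block of that size shows that $\omega(t_n)\asymp k_nt_n$. Condition (3) holds for small $\varepsilon$, so the optimal rate is exactly
$$\Big(\frac{\log p}{n}\Big)^{\alpha/(2\alpha+2)}.$$
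When the ordering is known, tapering attains $n^{-\alpha/(2\alpha+1)}+t_n$ [8]. The gap between the two is the price that a local estimator pays for not knowing the ordering.

*A graph known up to isomorphism.* Let $G$ be any graph on $p$ vertices with maximum degree $d\le p^{1/2-2\varepsilon}$, and let $\rho(G)$ be the largest eigenvalue of its adjacency matrix. Let $\mathcal F$ consist of the matrices supported on some relabeling of $G$. Then $\omega(t)=t\rho(G)$, and the optimal rate is
$$\rho(G)\sqrt{\frac{\log p}{n}} .$$
For a $d$-regular graph this is $d\,t_n$, the same as if nothing but $d$ were known. With the labels known, the rate is $\sqrt{d/n}$ up to logarithmic factors [23]. For a family of graphs one takes the largest $\rho(G)$ in the family.

In this last example, (B1) lets us replace $D$ in (5) by the largest average degree of a subgraph with at most $D$ vertices. If these average degrees are bounded, thresholding is optimal up to a constant even against $p^{\varepsilon/20}$-local estimators.

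2.5. *The case of dense rows.* Some form of the first condition in (2) is needed, because the sample covariance matrix has error of order $\sqrt{p/n}$ when $p\le n$ and $\|\Sigma\|$ is bounded. The next result, proved in the Appendix, shows that the exponent $1/2$ in the second condition marks the limit of the optimality of thresholding.

PROPOSITION 1. *Fix $0<\delta<1/4$. Let $n=3p$, $b=\lceil p^\delta\rceil$ and $k=\lceil p^{1/2+\delta}\rceil$. Let $\mathcal F$ consist of the matrices with $\|A\|_{\max}\le n^{-1/2}$ that are supported on $(H\times L)\cup(L\times H)$ for some disjoint sets with $|H|\le b$ and $|L|\le k$. Then $\omega(t_n)=\sqrt{bk/n}$, and there is a polynomial-time estimator such that, uniformly on $\mathcal F$,*
$$\|\tilde\Sigma-\Sigma\|=O_P\big(p^{-\delta/4}(\log p)^{1/4}\,\omega(t_n)\big).$$

2.6. *Comparison to computational lower bounds.* For a single sparse spike, Berthet and Rigollet [2] and Brennan and Bresler [5] give reductions from the planted clique problem. These cover all polynomial-time algorithms, but they are conditional and specific to one pattern. Ding et al. [12] give low-degree bounds for the same model. They also show that searching over subsets of size $D$ reduces the required sample size by a factor of about $D$, so the factor $\sqrt D$ in (5) is to be expected. Low-degree bounds for planted cycles, seriation and other permutation models appear in [1, 17, 24].

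Arbitrary planted subgraphs of an Erdős–Rényi graph are treated in [16, 29], but for detection. A detection bound cannot give Theorem 1. When the pattern involves a positive fraction of the variables, $\sum_{i\ne j}\hat\sigma_{ij}^2$ can detect it while estimation remains hard.

Our proof borrows from Schramm and Wein [26] and Sohn and Wein [27] the idea of certifying a correlation bound by a function of the noise. Even, Giraud and Verzelen [17] handle the dependence created by a hidden permutation through cumulant bounds, and we use a cluster expansion for this purpose. To our knowledge, Theorem 2 is the first estimation bound that covers every weighted pattern of any size, together with arbitrary nonlinear functions of $D$ variables.

**3. Hidden patterns.** Throughout this section the assumptions of Theorem 2 hold. We call the elements of $[m]$ *labels* and those of $[p]$ *variables*.

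3.1. *Method.* Theorem 2 is a consequence of the following bound, in which $\langle F,Y\rangle=\sum_{i,j}F_{ij}Y_{ij}$.

PROPOSITION 2. *Let $Y$ be a symmetric $m\times m$ matrix with zero diagonal, and let $F$ be a $p\times p$ matrix of $D$-local statistics. Then, with $\eta=10^4p^{-\varepsilon/4}$,*
$$|E\langle F,Y^{\pi,\xi}\rangle|\le\eta\,p^{-1/2}\,\|Y\|_1\,(E\|F\|_F^2)^{1/2}.\tag{6}$$

PROOF OF THEOREM 2. Let $1/r+1/r'=1$. Choose a symmetric $Y_0$ with $\|Y_0\|_{r'}=1$ and $\langle Y_0,B\rangle=\|B\|_r$, and let $Y$ be its off-diagonal part. Then
$$\langle Y,B\rangle=\|B\|_r,\qquad\|Y\|_{r'}\le2,\qquad\|Y\|_1\le2p^{1/r}.$$
Let $F=\tilde\Sigma-I$ and $e=(E\|\tilde\Sigma-\Sigma\|_r^2)^{1/2}$. We have $\|F\|_F\le p^{1/2-1/r}\|F\|_r$ and $(E\|F\|_r^2)^{1/2}\le e+\|B\|_r$. Hölder's inequality and (6) give
$$\|B\|_r=E\langle B^{\pi,\xi}-F,Y^{\pi,\xi}\rangle+E\langle F,Y^{\pi,\xi}\rangle\le2e+2\eta(e+\|B\|_r).$$
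For large $p$ we have $\eta\le1/16$, and so $e\ge\|B\|_r/3$.

For the inverse, $\Sigma^{-1}-I=(B')^{\pi,\xi}$ with $B'=-B+B^2(I+B)^{-1}$. By (B3), $\|B'+B\|_r\le\|B\|_r/3$. Hence $|\langle Y,B'\rangle|\ge\|B\|_r/3$ and $\|B'\|_r\le4\|B\|_r/3$. With $e$ now denoting the error in estimating $\Sigma^{-1}$, the same argument gives $\frac13\|B\|_r\le2e+\frac18(e+\frac43\|B\|_r)$. Thus $e\ge\|B\|_r/13$. $\square$

To prove (6), we replace each entry of $Y^{\pi,\xi}$ by a function of pure noise that has the same inner product with every $D$-local statistic (Section 3.2). This function is a ratio of two sums over multigraphs. The disconnected multigraphs nearly cancel in the ratio (Section 3.3), and the connected ones are small (Section 3.4).

3.2. *An identity.* We generate the data as follows. Let $\mathbf v_1,\dots,\mathbf v_m\in\mathbb R^n$ be the columns of a sample of size $n$ from $\mathcal N_m(0,I+B)$. Let $\mathbf z=(\mathbf z_1,\dots,\mathbf z_p)\sim P_0$. Take $\mathbf v$, $\mathbf z$ and $(\pi,\xi)$ independent, and set
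$$\mathbf x_{\pi(a)}=\xi_a\mathbf v_a\quad(a\in[m]),\qquad \mathbf x_k=\mathbf z_k\quad(k\notin\pi([m])).$$

For $T\subseteq[p]$, let $\mathcal H_T\subset L^2(P_0)$ consist of the functions of $(\mathbf x_k)_{k\in T}$ that integrate to zero in each $\mathbf x_k$, $k\in T$. Let $\Pi_T$ be the orthogonal projection onto $\mathcal H_T$. By the Hoeffding decomposition these spaces are orthogonal, and the $D$-local statistics are their sum over $|T|\le D$. For functions, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(P_0)$.

Consider families $h=(h_T)_{|T|\le D}$ with $h_T\in\mathcal H_T$. They form a commutative algebra under
$$(hh')_T=\sum_{U\subseteq T}h_U\,h'_{T\setminus U}.$$
If $h_\emptyset=1$, then $1-h$ is nilpotent, so $h$ is invertible. Define
$$N(h)=\sum_{u=0}^D\frac{\tau^u}{u!}\max_{|U|=u}\|h_U\|,\qquad \tau=6\sqrt{D/p}.$$
Since $\|h_Uh'_W\|=\|h_U\|\,\|h'_W\|$ for disjoint $U$ and $W$, we have $N(hh')\le N(h)N(h')$. Also $N(1)=1$.

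For an injection $\phi:T\to[m]$ and fixed $\xi$, let $L_{\phi,\xi}$ be the $P_0$-density of $(\xi_{\phi(k)}\mathbf v_{\phi(k)})_{k\in T}$. It is square integrable, by (10) below. Fix two variables $i\ne j$, and define families $\ell$ and $\mu$ by
$$\ell_T=\sum_\phi\Pi_TE_\xi L_{\phi,\xi},\qquad \mu_T=1(i,j\in T)\sum_\phi Y_{\phi(i)\phi(j)}\,\Pi_TE_\xi\big[\xi_{\phi(i)}\xi_{\phi(j)}L_{\phi,\xi}\big].$$
The sums run over all injections $\phi:T\to[m]$, and $\ell_\emptyset=1$.

LEMMA 1. *For every $D$-local statistic $f$,*
$$|E[f\,Y^{\pi,\xi}_{ij}]|\le p^{-1}N(\mu\ell^{-1})\,(Ef^2)^{1/2}.$$

PROOF. Let $f_T\in\mathcal H_T$ with $|T|\le D$, and condition on $\pi$. The expectation of $f_TY_{ij}^{\pi,\xi}$ vanishes unless $T\subseteq\pi([m])$, since otherwise some $\mathbf z_k$ integrates $f_T$ to zero. It also vanishes unless $i,j\in T$, since otherwise $Y^{\pi,\xi}_{ij}$ is zero or carries an independent random sign. The event $\pi^{-1}|_T=\phi$ has probability $1/(p)_{|T|}$. Therefore
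$$E[f_TY_{ij}^{\pi,\xi}]=\frac{(f_T,\mu_T)}{(p)_{|T|}}.\tag{7}$$

Next let $g_U\in\mathcal H_U$. Given $\pi$, the expectation of $f_T(\mathbf x)g_U(\mathbf z)$ vanishes unless $U\subseteq T$, $U$ avoids $\pi([m])$, and $W=T\setminus U$ lies in $\pi([m])$. Otherwise some $\mathbf z_k$ occurs in exactly one of the two factors. For an injection $\phi:W\to[m]$,
$$P\big[\pi^{-1}|_W=\phi,\ U\cap\pi([m])=\emptyset\big]=\frac1{(p)_{|W|}}\cdot\frac{(p-m)_{|U|}}{(p-|W|)_{|U|}}=\frac{(p-m)_{|U|}}{(p)_{|T|}}.$$
Hence, for $U\subseteq T$,
$$E[f_T(\mathbf x)g_U(\mathbf z)]=\frac{(p-m)_{|U|}}{(p)_{|T|}}\,(f_T,\ g_U\,\ell_{T\setminus U}).\tag{8}$$

The denominators in (7) and (8) are the same. Put $\kappa=\mu\ell^{-1}$ and
$$g=\sum_{|U|\le D}\frac{\kappa_U(\mathbf z)}{(p-m)_{|U|}} .$$
Since $\kappa\ell=\mu$, summing (8) over $U$ gives (7). Thus $E[fY_{ij}^{\pi,\xi}]=E[fg]$ for every $D$-local $f$.

It remains to bound $Eg^2$. Like $\mu_U$, the function $\kappa_U$ vanishes unless $i,j\in U$, and there are at most $p^{u-2}/(u-2)!$ such sets of size $u$. We also have $(p-m)_u\ge(p/3)^u$ and $\|\kappa_U\|\le u!\,\tau^{-u}N(\kappa)$. By orthogonality and $u!\le D^u$,
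$$Eg^2\le\frac{N(\kappa)^2}{p^2}\sum_{u=2}^Du^2\,u!\Big(\frac9{p\tau^2}\Big)^u\le\frac{N(\kappa)^2}{p^2}\sum_{u\ge2}u^24^{-u}\le\frac{N(\kappa)^2}{p^2}.$$
The lemma follows by Cauchy–Schwarz. $\square$

3.3. *An expansion.* We use the Bargmann transform (see [21]), which sends $h\in L^2(P_0)$ to
$$E_{P_0}\Big[h\,\exp\sum_k\big(\langle s_k,\mathbf x_k\rangle-\tfrac12\langle s_k,s_k\rangle\big)\Big],\qquad s_k\in\mathbb C^n .$$
Here $\langle\cdot,\cdot\rangle$ is the bilinear form. The transform maps each Hermite polynomial to the corresponding monomial $s^\nu$, and we identify $h$ with its power series $\sum_\nu h_\nu s^\nu$. Then
$$\|h\|^2=\sum_\nu\nu!\,h_\nu^2=E|h(\zeta)|^2,\tag{9}$$
where $\zeta$ has i.i.d. standard complex Gaussian entries. Products of functions of disjoint sets of variables correspond to products of series. The projection $\Pi_T$ keeps the monomials that involve exactly the $s_k$ with $k\in T$.

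Let $A$ be symmetric with zero diagonal and $\|A\|<1$. The density of a sample from $\mathcal N(0,I+A)$ has transform $\exp\sum_{a<b}A_{ab}\langle s_a,s_b\rangle$. Diagonalizing $A$ gives
$$\Big\|\exp\sum_{a<b}A_{ab}\langle s_a,s_b\rangle\Big\|^2=\det(I-A^2)^{-n/2}.\tag{10}$$

A multigraph $\alpha$ on a set of labels assigns a multiplicity $\alpha_{ab}\ge0$ to each pair of distinct labels. Put
$$M_\alpha=\prod_{a<b}\frac{(B_{ab}\langle s_a,s_b\rangle)^{\alpha_{ab}}}{\alpha_{ab}!}.$$
If we write $s_a$ for $s_{\phi^{-1}(a)}$, then $L_{\phi,\xi}=\sum_\alpha M_\alpha\prod_a\xi_a^{\deg_\alpha(a)}$, where $\alpha$ runs over the multigraphs on $\phi(T)$. The projection $\Pi_T$ keeps the multigraphs with no isolated label. In $\ell_T$, averaging over $\xi$ keeps those with all degrees even. In $\mu_T$, it keeps those whose labels of odd degree are exactly $\phi(i)$ and $\phi(j)$. These two labels necessarily lie in the same component.

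For $S\subseteq[m]$ with $2\le|S|\le D$, let $c_S$ be the sum of $M_\alpha$ over the connected multigraphs on $S$ with all degrees even. Let $c_S^{ab}$ be the sum over the connected multigraphs on $S$ whose labels of odd degree are exactly $a$ and $b$. Define families $w_S$ and $\tilde w_S$, zero unless $|T|=|S|$, by
$$(w_S)_T=\sum_\phi c_S,\qquad(\tilde w_S)_T=1(i,j\in T)\sum_\phi Y_{\phi(i)\phi(j)}\,c_S^{\phi(i)\phi(j)}.$$
The sums run over the bijections $\phi:T\to S$, and in each term $s_a$ stands for $s_{\phi^{-1}(a)}$. There are $|S|!$ bijections, so
$$N(w_S)\le\tau^{|S|}\|c_S\|,\qquad N(\tilde w_S)\le\tau^{|S|}\sum_{a\ne b\in S}|Y_{ab}|\,\|c_S^{ab}\|.\tag{11}$$

For $\Lambda\subseteq[m]$, let $Z_\Lambda$ be the sum of $w_{S_1}\cdots w_{S_l}$ over all collections of disjoint subsets $S_1,\dots,S_l$ of $\Lambda$. The empty collection contributes 1. Splitting each multigraph into its components gives
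$$\ell=Z_{[m]},\qquad\mu=\sum_S\tilde w_S\,Z_{[m]\setminus S}.\tag{12}$$
These rearrangements are valid because each Taylor coefficient receives finitely many contributions. All the series have finite norm, by (9) and by (10) applied to $|B|$.

The next lemma is the classical inductive argument for polymer models [13, 18], carried out in our algebra.

LEMMA 2. *If $\sum_{S\ni a}2^{|S|}N(w_S)\le1$ for every label $a$, then*
$$N(\mu\ell^{-1})\le\sum_S2^{|S|}N(\tilde w_S).$$

PROOF. We show by induction on $|\Lambda|$ that $N(Z_{\Lambda\setminus\{a\}}Z_\Lambda^{-1})\le2$ for all $a\in\Lambda$. Separating the collections that use the label $a$, we get
$$Z_\Lambda Z_{\Lambda\setminus\{a\}}^{-1}=1+h,\qquad h=\sum_{S:\,a\in S\subseteq\Lambda}w_S\,Z_{\Lambda\setminus S}\,Z_{\Lambda\setminus\{a\}}^{-1}.$$
The ratio $Z_{\Lambda\setminus S}Z_{\Lambda\setminus\{a\}}^{-1}$ is a product of $|S|-1$ ratios covered by the induction hypothesis. Hence $N(h)\le\sum_{S\ni a}2^{|S|-1}N(w_S)\le1/2$, and $N((1+h)^{-1})\le2$. This completes the induction. It follows that $N(Z_{[m]\setminus S}Z_{[m]}^{-1})\le2^{|S|}$, and the lemma follows from (12). $\square$

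3.4. *An inequality for connected terms.* Put
$$\bar B=4D\sqrt n\,|B|,\qquad K=16D^2p^{1/2-\varepsilon}.$$
By (B2) and (B3), $\|\bar B\|_{\rm row}^2\le K$ and $\|\bar B\|\le K$.

LEMMA 3. *For $2\le v\le D$ and every label $a_0$,*
$$\sum_{S\ni a_0,\ |S|=v}\|c_S\|\le p^{\varepsilon v/4}(2D^2K)^{v-1},$$
$$\sum_{|S|=v}\ \sum_{a\ne b\in S}|Y_{ab}|\,\|c_S^{ab}\|\le\|Y\|_1\,p^{\varepsilon v/4}(2D^2K)^{v-1}.$$

PROOF. *Step 1: skeletons.* An *ear* attached to a set $R$ of labels is a path $x,a_1,\dots,a_l,y$ with $l\ge1$, where $x,y\in R$ may coincide and the $a_k$ are distinct labels outside $R$. It uses $l+1$ edges, counted with multiplicity.

From each multigraph $\alpha$ in $c_S$ or $c_S^{ab}$ we extract a *skeleton* $\beta\le\alpha$. For $c_S$, start from the single label $a_0$. For $c_S^{ab}$, start from a simple path joining $a$ to $b$. Let $R$ be the set of labels reached so far. If $R\ne S$, connectedness gives an edge leaving $R$. Follow it, and continue without repeating an edge. Every label outside $R$ has even degree, so the walk must return to $R$. Erasing the loops made outside $R$ leaves an ear, which we add to the skeleton. Its edges are new, since each has an endpoint outside $R$. We stop when $R=S$. The skeleton then has at most $2(v-1)\le2D$ edges.

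*Step 2: norms.* Since $\alpha_{ab}!\ge(\alpha_{ab}-\beta_{ab})!$, the Taylor coefficients of $c_S$, or of $c_S^{ab}$, are bounded in absolute value by those of $\sum_\beta Q_\beta\,e_S$. Here $\beta$ runs over the possible skeletons on $S$, and
$$Q_\beta=\prod_{x<y}(|B_{xy}|\langle s_x,s_y\rangle)^{\beta_{xy}},\qquad e_S=\exp\sum_{x<y\in S}|B_{xy}|\langle s_x,s_y\rangle .$$
By (9), the norm is monotone in the absolute values of the coefficients, and
$$\|Q_\beta e_S\|\le(E|Q_\beta(\zeta)|^4)^{1/4}(E|e_S(\zeta)|^4)^{1/4}.$$
Apply (10) to $2|B|_{SS}$, which has norm at most $1/2$. Since $-\log(1-x)\le4x/3$ on $[0,1/4]$, (B1) gives
$$E|e_S(\zeta)|^4=\|e_S^2\|^2\le\exp\big(\tfrac83n\|B_{SS}\|_F^2\big)\le p^{\varepsilon v}.$$
Conditioning on $\zeta_x$, we also have for $x\ne y$
$$E|\langle\zeta_x,\zeta_y\rangle|^{2k}=k!\;n(n+1)\cdots(n+k-1)\le(k\sqrt n)^{2k}.$$
We use this with $k$ equal to twice the number of edges of $\beta$, so that $k\le4D$. Hölder's inequality gives $(E|Q_\beta(\zeta)|^4)^{1/4}\le\prod_{x<y}\bar B_{xy}^{\beta_{xy}}$. Thus $\|c_S\|$ and $\|c_S^{ab}\|$ are each at most
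$$p^{\varepsilon v/4}\sum_\beta\prod_{x<y}\bar B_{xy}^{\beta_{xy}},\tag{13}$$
where the sum runs over the skeletons of the corresponding kind.

*Step 3: summing over labels.* List the labels of a skeleton in the order in which they were added. The *shape* of the skeleton records the length of the starting path, the lengths of the ears, and the positions in the list of the two ends of each ear. Ears with $u$ interior labels in total have at most $2^u$ choices of lengths and $D^{2u}$ choices of ends. In the first case there are therefore at most $(2D^2)^{v-1}$ shapes. In the second there are at most $\sum_{u\le v-2}(2D^2)^u\le(2D^2)^{v-1}$.

Fix a shape and sum the product in (13) over all lists of labels, distinct or not. We sum over the interior labels of the last ear first, then those of the previous ear, and so on. An ear with $l$ interior labels contributes
$$(\bar B^{\,l+1})_{xy}\le\|\bar B\|_{\rm row}^2\,\|\bar B\|^{l-1}\le K^l,$$
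whatever its ends $x$ and $y$ are. In the first case the total is at most $K^{v-1}$.

In the second case there remains the starting path, with $l\ge0$ interior labels, say. The spectral decomposition $Y=\sum_k\lambda_ku_ku_k^T$ gives $|Y_{ab}|\le\sum_k|\lambda_k|\,|u_{ka}|\,|u_{kb}|$. Hence the path contributes
$$\sum_{a,b}|Y_{ab}|\,(\bar B^{\,l+1})_{ab}\le\|Y\|_1\,\|\bar B\|^{l+1}\le\|Y\|_1K^{l+1}.$$
The ears have $v-2-l$ interior labels, so the total is at most $\|Y\|_1K^{v-1}$. Multiplying by the number of shapes proves both bounds. $\square$

PROOF OF PROPOSITION 2. Put
$$\theta=2\tau p^{\varepsilon/4}=12\sqrt D\,p^{\varepsilon/4-1/2},\qquad\lambda=2D^2K\theta=384\,D^{9/2}p^{-3\varepsilon/4}.$$
Since $D\le p^{\varepsilon/20}$, we have $\lambda\le1/2$ for large $p$. Then
$$\sum_{v\ge2}\theta\lambda^{v-1}\le2\theta\lambda=9216\,D^5p^{-\varepsilon/2-1/2}\le\eta\,p^{-1/2}.$$
By (11) and Lemma 3,
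$$\sum_{S\ni a}2^{|S|}N(w_S)\le\eta\,p^{-1/2}\le1,\qquad\sum_S2^{|S|}N(\tilde w_S)\le\eta\,p^{-1/2}\|Y\|_1 .$$
Lemmas 1 and 2 now give, for all $i\ne j$,
$$|E[F_{ij}Y_{ij}^{\pi,\xi}]|\le\eta\,p^{-3/2}\,\|Y\|_1\,(EF_{ij}^2)^{1/2}.$$
The diagonal of $Y^{\pi,\xi}$ is zero. Summing over the fewer than $p^2$ off-diagonal entries and applying Cauchy–Schwarz gives (6). $\square$

**4. Summary and discussion.** We have shown that, in the sparse regime, the best rate available to local estimators over any permutation-invariant sparsity class is the modulus $\omega_r(\sqrt{(\log p)/n})$. Hard thresholding attains it for all classes at once. Structure beyond the magnitudes of the entries can make estimation much easier in the minimax sense, but a $D$-local estimator gains at most a factor of order $\sqrt D$ from it.

The restriction to local estimators cannot simply be dropped, as the example of a single block shows. Lower bounds of this type are widely taken as evidence about all efficient algorithms, but the inference is known to fail for some specially constructed problems [6, 19]. A reduction from a standard hard problem that covers all patterns would therefore be valuable.

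Two other questions remain. Proposition 1 shows that screening on row norms helps when rows have more than $\sqrt p$ entries, and we do not know a universally optimal method in that range. Property (ii) also matters. If some entries are guaranteed to be large, they can reveal the labels, as in the method of [28], and the optimal rates for such classes are open.

## APPENDIX: ADDITIONAL PROOFS

PROOF OF PROPOSITION 1. Every $A\in\mathcal F$ has $\|A\|\le\sqrt{bk/n}$, with equality for a constant block. This gives the value of $\omega(t_n)$, and shows that $\|\Sigma\|\le2$ for large $p$. Split the sample into three parts of size $p$.

We use the following test, computed from one part. For a variable $i$ and a fixed set $R\not\ni i$, let $a=(a_{ij})_{j\in R}$ and
$$W=\sum_{j\in R}\frac{\langle\mathbf x_i,\mathbf x_j\rangle^2}{\|\mathbf x_i\|^2}.$$
Given $\mathbf x_i$, this is the squared length of a Gaussian vector with mean $\|\mathbf x_i\|a$ and covariance $\Sigma_{RR}-aa^T$. The covariance has trace $|R|-\|a\|^2$ and norm at most 2. By the Hanson–Wright inequality and Gaussian tail bounds, with probability $1-O(p^{-2})$ we have $p/2+1\le\|\mathbf x_i\|^2\le2p$ and
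$$\big|W-|R|-(\|\mathbf x_i\|^2-1)\|a\|^2\big|\le C\sqrt{(|R|+n\|a\|^2)\log p}+C\log p .$$
Let $s\ge\max\{|R|,\log p\}$, and select $i$ if $W>|R|+C'\sqrt{s\log p}$. For suitable constants $C'$ and $C''$, on the event above, $i$ is selected only if $n\|a\|^2\ge\sqrt{s\log p}$. It is always selected if $n\|a\|^2\ge C''\sqrt{s\log p}$.

On the first part, apply the test to each $i$ with $R=[p]\setminus\{i\}$ and $s=p$, and let $\hat H$ be the selected set. Rows outside $H$ have $n\|a\|^2\le b<\sqrt p$. So, with probability tending to 1, $\hat H\subseteq H$, and the rows in $H\setminus\hat H$ have total squared norm at most $C''b\sqrt{p\log p}/n$.

On the second part, apply the test to each $i\notin\hat H$ with $R=\hat H$ and $s=b$, and let $\hat L$ be the selected set. With probability tending to 1, $\hat L\subseteq L$, and the block $(L\setminus\hat L)\times\hat H$ of $A$ has squared Frobenius norm at most $C''k\sqrt{b\log p}/n$.

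Let $\tilde\Sigma$ have unit diagonal, the sample covariances from the third part on $\hat H\times\hat L$ and its transpose, and zeros elsewhere. The sample covariance matrix of at most $b+k$ variables has operator norm error $O_P(\sqrt{(b+k)/n})$. Adding the three errors,
$$\|\tilde\Sigma-\Sigma\|^2=O_P\Big(\frac{(b\sqrt p+k\sqrt b)\sqrt{\log p}}{n}\Big)=O_P\Big(p^{-\delta/2}\sqrt{\log p}\;\frac{bk}{n}\Big).\qquad\square$$
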